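\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\tr}{\mathop{\rm tr}}
\begin{document}
\title{Exact criteria for first-order valence and metamagnetic transitions in the random-hopping model of YbInCu$_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin one-half Falicov-Kimball model with random hopping was proposed, on the basis of a numerical solution, to describe the magnetic anomalies of YbInCu$_4$. We determine analytically when these anomalies are first-order transitions. For a semicircular band, the curvature of the free energy with respect to the valence is expressed through a single phase shift, at every interaction, filling, temperature and field. This gives an elementary necessary and sufficient condition for a valence jump in the ground state. It also shows that a first-order transition is possible, at any temperature, if and only if the filling satisfies $0.2125\ldots<n<2.7874\ldots$. For the Gaussian band we find the exact range of fillings with a ground-state jump at infinite interaction, and prove a jump at $n=2$ for all $U\ge2t^*$. For any band of finite width, a bound state forces a jump at $n=2$. The low-temperature form of the metamagnetic phase boundary follows.
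\end{abstract}
\maketitle

The intermetallic compound YbInCu$_4$ undergoes an isostructural valence transition at $T_V\simeq42$~K, below which the Curie-Weiss response of the Yb moments disappears \cite{felner}. A field of a few tens of tesla restores the moments, and the phase boundary in the field-temperature plane is nearly elliptic \cite{immer}. The transition is discontinuous in stoichiometric crystals and becomes a crossover on alloying. Recent spectroscopy points to the $f$-$d$ Coulomb interaction as a controlling factor \cite{sasabe}. Here we ask when this interaction alone makes the transition discontinuous.

Freericks and Zlati\'c \cite{fz} described the anomalies by the spin one-half Falicov-Kimball (FK) model \cite{fk} with random hopping and a fixed total filling $n$. They solved the Brandt-Mielsch equations \cite{bm} numerically for a Gaussian band, and found an asymmetric susceptibility peak and a metamagnetic step. The order of the transition is a more delicate matter. Hartree theory gives a jump \cite{fk}, which Plischke \cite{plischke} argued is lost in the coherent-potential approximation. Chung and Freericks \cite{cf} showed, by evaluating the Bethe-lattice solution at $n=1$, that both continuous and discontinuous transitions occur. Later calculations for YbInCu$_4$ avoided the first-order region because of numerical instabilities \cite{zf} (see Ref.~\cite{rmp} for a review). Analytic results exist for the related problem of segregation at fixed $f$ and $d$ densities \cite{seg}. Dzero, Gor'kov and Zvezdin \cite{dgz} obtained the shape of the phase boundary by assuming a jump into a phase of free ions. We know of no analytic criterion for the order of the valence transition as a function of interaction and filling. We derive one below, without any numerical solution.

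The Hamiltonian on $N$ sites is that of Ref.~\cite{fz},
\begin{align}
H={}&\sum_{ij\sigma}(t_{ij}-\sigma b_d\delta_{ij})d^\dagger_{i\sigma}d_{j\sigma}
+\sum_{i\sigma}(E-\sigma b)n^f_{i\sigma}\nonumber\\
&+U\sum_{i\sigma\sigma'}n^d_{i\sigma}n^f_{i\sigma'} .
\end{align}
Here $\sigma=\pm1$, $U>0$, $k_B=1$, and double occupancy of an $f$ level is forbidden. For Yb the particles are holes, and $E$ is the energy of an $f$ hole. The Zeeman energies $b,b_d\ge0$ are proportional to the field $h$. The total number of particles per site is fixed and tends to $n\in(0,3)$. We write $w$ for the $f$ occupancy and $p=1-w$.

We specify the random hopping as $\hat t=VDV^\dagger$, with $V$ a Haar-distributed unitary matrix and $D$ real and diagonal. The distribution of the entries of $D$ converges, together with its second moment, to a bounded density $\rho$ of mean zero and variance $t^2$. The semicircular band has $\rho=\sqrt{4t^2-\epsilon^2}/2\pi t^2$. The Gaussian band of Ref.~\cite{fz} has $\rho\propto e^{-\epsilon^2/t^{*2}}$, with $t^*=\sqrt2\,t$. We put $G_0(z)=\int\rho(x)dx/(z-x)$.

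We first reduce the problem to a function of $w$. Let $P$ project on the sites that hold an $f$ particle, and let $\nu_P$ be the eigenvalue distribution of $\hat t+UP$. If $P$ is independent of $V$ and has rank $k$, with $k/N\to w$, then $\nu_P$ converges in probability to the free convolution $\nu_w$ of $\rho$ and $p\delta_0+w\delta_U$. Its Green's function satisfies \cite{free}
\begin{equation}
G=G_0(z-\Sigma)=\frac p\omega+\frac w{\omega-U}=\frac1{\omega-\Sigma},
\label{cpa}
\end{equation}
with $\im\Sigma\le0$ and $\im\omega\ge\im z>0$. These are the Brandt-Mielsch equations at given $w$. Their connection with free probability is due to Neu and Speicher \cite{ns}.

Since the $f$ particles can adapt to the hopping, we need this convergence for all $P$ at once. Let $X_P$ be the Wasserstein-1 distance between $\nu_P$ and $\nu_{k/N}$. The second moments are bounded, so its mean tends to zero along every sequence with $k/N$ convergent, and hence uniformly in $k$. By the Hoffman-Wielandt inequality, $X_P$ has Lipschitz constant $\ell=2U/\sqrt N$ as a function of $V$ in the Hilbert-Schmidt norm. Such a function exceeds its mean by $r$ with probability at most $e^{-cNr^2/\ell^2}$, where $c>0$ is universal \cite{meckes}. The exponent is of order $N^2$, and there are only $2^N$ projectors. Thus $\max_PX_P\to0$ almost surely.

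For given $P$, the grand partition function of the $d$ particles is a polynomial in the fugacity with negative real roots. Its coefficients are therefore log-concave, and each gives the largest of the $2N+1$ terms at some fugacity. The canonical free energy per site is then the Legendre transform of the grand potential, up to $O(N^{-1}\ln N)$. It changes by at most $2X_P$ when $\nu_P$ is replaced by $\nu_{k/N}$. Summing over the $f$ positions and spins, we find that the occupancy $w$ has weight $\exp[-NF(w)/T+o(N)]$, where
\begin{align}
F(w)={}&\sup_\mu\,[\mu(n-w)+2\langle\Omega\rangle]-Ts(w)\nonumber\\
&+w[E-T\ln(2\cosh(b/T))]
\label{F}
\end{align}
for $\max(0,n-2)\le w\le\min(1,n)$. Here $s=-w\ln w-p\ln p$ and
\begin{align*}
\Omega(w,\epsilon)&=\int_{x<\epsilon}(x-\epsilon)\,d\nu_w(x),\\
\langle Y\rangle&=-\tfrac12\sum_\sigma\int Y(\epsilon)f'(\epsilon-\mu-\sigma b_d)\,d\epsilon,
\end{align*}
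with $f$ the Fermi function. We denote $F$ at $T=h=0$ by $e(w)$.

We call the transition \emph{first order} if $F$ is not convex. Since $E$ enters linearly, this means exactly that for some $E$ there are two global minima separated by a barrier. As $F\to e$ uniformly, a first-order transition in the ground state survives at small $T$ and $h$. For a symmetric band, the particle-hole map $(n,w)\to(3-n,1-w)$ changes $F$ only by an affine function of $w$.

To compute the curvature of $F$, let $L(z)=\int\ln(z-x)\,d\nu_w(x)$, and let $L_0$ be the same integral for $\rho$. Then
\[
L=L_0(z-\Sigma)+p\ln\omega+w\ln(\omega-U)-\ln(\omega-\Sigma).
\]
Indeed, Eq.~(\ref{cpa}) makes the right side stationary in $\Sigma$ and $\omega$, so its $z$ derivative is $G$, and both sides are $\ln z+o(1)$ at $i\infty$. Stationarity also gives
\begin{equation}
\partial_wL=\ln(1-U/\omega).
\label{Lw}
\end{equation}
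Let $A(\epsilon)$ be the density of $\nu_w$, which is at most $\sup\rho$ by Eq.~(\ref{cpa}). Let $C(\epsilon)=1-\im L(\epsilon+i0)/\pi$ be its integral up to $\epsilon$. Define the phase shift $\theta(\epsilon)=\arg(1-U/\omega)\in[0,\pi]$. Then
\[
\partial_\epsilon\Omega=-C,\qquad \partial_\epsilon^2\Omega=-A,\qquad
\partial_w\partial_\epsilon\Omega=\theta/\pi .
\]
The optimal $\mu$ satisfies $n=w+2\langle C\rangle$. Whenever $\Omega$ is twice continuously differentiable, Eq.~(\ref{F}) gives
\begin{equation}
\frac\pi2F''=\frac{\pi T}{2wp}
+\frac{(\langle\theta\rangle-\pi/2)^2}{\pi\langle A\rangle}-\langle B\rangle,
\label{curv}
\end{equation}
with $B=-\pi\,\partial_w^2\Omega$.

By definition $B(\epsilon)$ involves the whole Fermi sea. Our central observation is that, for the semicircular band, it depends only on quantities at the energy $\epsilon$:
\begin{equation}
B=\frac{\sin^2\theta}{\pi A}-\frac{t^2}{U}\,(2\theta-\sin2\theta).
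\label{B}
\end{equation}
The first term is read as zero where $A=0$.

For this band Eq.~(\ref{cpa}) reduces to
\begin{equation}
z=\omega+t^2G=\omega+t^2\Big(\frac p\omega+\frac w{\omega-U}\Big).
\label{cubic}
\end{equation}
Differentiation gives $\partial_w\omega=-t^2\Delta\,\partial_z\omega$, with $\Delta=(\omega-U)^{-1}-\omega^{-1}$. By Eq.~(\ref{Lw}), $\partial_w^2L=-t^2\Delta^2\partial_z\omega$, which is a total derivative in $z$. Now take the primitive $M=\int(z-x)[\ln(z-x)-1]\,d\nu_w(x)$ of $L$. It equals $z\ln z-z-wU\ln z+o(1)$ at $i\infty$, so no constant of integration appears, and
\begin{equation}
\partial_w^2M=t^2\Big[\frac1\omega+\frac1{\omega-U}
+\frac2U\ln\Big(1-\frac U\omega\Big)\Big].
\label{Mww}
\end{equation}
On the real axis $\im M=\pi(\Omega+\epsilon-wU)$.

We reach the real axis by an argument of Biane \cite{biane}. For $0<w<1$, the imaginary part of Eq.~(\ref{cubic}) gives
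\begin{equation}
t^2\big(p|\omega|^{-2}+w|\omega-U|^{-2}\big)\le1 .
\label{dom}
\end{equation}
Thus $\omega$ stays away from $0$ and $U$, and $|\omega-z|\le t$. Two distinct roots of Eq.~(\ref{cubic}) satisfy
\[
t^2\Big[\frac p{\omega\omega'}+\frac w{(\omega-U)(\omega'-U)}\Big]=1 .
\]
If both obey (\ref{dom}), the Cauchy-Schwarz inequality forces $\omega'=\bar\omega$. So the root with $\im\omega\ge0$ that obeys (\ref{dom}) is unique, even for real $z$, and it is jointly continuous in $z$ and $w$. It follows that $\Omega$ is twice continuously differentiable. Moreover, the real energies with $A>0$ correspond one-to-one to the points $\omega$ with $\im\omega>0$ at which (\ref{dom}) is an equality.

Put $y=\im\omega=\pi t^2A$, $\alpha=\pi-\arg\omega$ and $\beta=\pi-\arg(\omega-U)$. Then $\theta=\alpha-\beta$ is the angle at $\omega$ of the triangle $0,U,\omega$. (A similar triangle parametrizes the dimer model \cite{kenyon}.) For $y>0$,
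\begin{equation}
y^2=t^2(p\sin^2\alpha+w\sin^2\beta),\quad
\frac yU=\frac{\sin\alpha\sin\beta}{\sin\theta},
\label{tri}
\end{equation}
and the imaginary part of Eq.~(\ref{Mww}) is
\begin{equation}
B=t^2\Big[\frac{\sin^2\alpha+\sin^2\beta}{y}-\frac{2\theta}U\Big].
\label{B2}
\end{equation}
For $y=0$ only the last term remains. The identity $\sin^2\alpha+\sin^2\beta=\sin^2\theta+2\cos\theta\sin\alpha\sin\beta$ now proves Eq.~(\ref{B}).

The same angles give the filling. Integrating $G\,dz$ with Eq.~(\ref{cubic}) yields $L=p\ln\omega+w\ln(\omega-U)+t^2G^2/2$. Its imaginary part gives
\begin{equation}
C=p\,\phi(\alpha)+w\,\phi(\beta),\quad
\phi(x)=\frac{x-\sin x\cos x}\pi .
\label{C}
\end{equation}

We now present the consequences, beginning with the complete answer in the ground state.

(i) \emph{For the semicircular band at $T=h=0$, the transition is first order if and only if there are $0<\beta<\alpha<\pi$ and $0<w<1$ such that, with $\theta=\alpha-\beta$,}
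\begin{gather}
n=2p\,\phi(\alpha)+w\,[1+2\phi(\beta)],\label{n}\\
\frac{U^2}{t^2}=\sin^2\theta\Big(\frac p{\sin^2\beta}+\frac w{\sin^2\alpha}\Big),\label{U}\\
\Psi\equiv\Big(\theta-\frac\pi2\Big)^2-\sin^2\theta
+\frac{2\theta-\sin2\theta}{\sin\theta}\sin\alpha\sin\beta<0.\label{Psi}
\end{gather}
The first-order region of the $(n,U^2)$ plane is thus a union of explicit straight segments, one for each triangle with $\Psi<0$.

Equations (\ref{n}) and (\ref{U}) restate Eqs.~(\ref{tri}) and (\ref{C}) at the Fermi level. Where $A(\mu)>0$, Eqs.~(\ref{curv}) and (\ref{B}) give $e''=2t^2\Psi/\pi y$, so the condition is sufficient. If $A(\mu)=0$, then $C$ equals $0$, $p$ or $1$. In the interior of the allowed interval this happens only at the insulating point $w=2-n$. There $e$ is touched from below by the differentiable function obtained by freezing $\mu$ in Eq.~(\ref{F}), so $e'$ can only jump upward. Hence $e$ is convex if $\Psi<0$ never occurs, which proves (i).

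Let $\gamma=0.739085\ldots$ be the root of $\cos\gamma=\gamma$. Condition (\ref{Psi}) requires $|\theta-\pi/2|<\gamma$. By Eq.~(\ref{U}), the threshold interaction over all fillings is
\[
U_*=t\inf_{\Psi<0}\frac{\sin\theta}{\max(\sin\alpha,\sin\beta)}\ge\gamma t .
\]
The triangle $\alpha=1.26$, $\beta=0.28$ has $\Psi<-0.01$ and shows that $U_*<0.88t$.

For $n<1$, and by symmetry for $n>2$, the first-order values of $U$ form a half-line if there are any. Indeed, $n<1$ implies $\alpha<\pi/2$. Lowering $\alpha$ and $\beta$ by equal amounts then preserves (\ref{Psi}), while Eq.~(\ref{n}) keeps a solution with $0<w<n$. As $\beta\to0$, $U$ tends continuously to infinity.

The range of fillings can be found exactly even at nonzero temperature and field.

(ii) \emph{Let}
\[
n_*=2\phi(\pi/2-\gamma)=1-\frac{2\gamma}\pi(1+\sin\gamma)=0.2125\ldots .
\]
\emph{For the semicircular band with $n_*<n<3-n_*$, the transition is first order for all large $U$, at small enough $T$ and $h$. For every other filling it is never first order, whatever $U$, $T$ and $h$. At no filling is it first order above $T=4t/(3\sqrt3\,\pi)=0.245\ldots t$.}

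By symmetry we may take $n\le3/2$, and we set $t=1$. If $n>n_*$, the root $\alpha_n$ of $2\phi(\alpha)=n$ satisfies $|\alpha_n-\pi/2|<\gamma$. Let $w=\beta\to0$, with $\alpha$ fixed by Eq.~(\ref{n}). Then $U$ tends continuously to infinity, and $\Psi\to(\alpha_n-\pi/2)^2-\sin^2\alpha_n<0$. This proves the first claim.

Since $\theta\ge\sin\theta$, Eqs.~(\ref{tri}) and (\ref{B2}) give
\begin{equation}
B\le(\sin\alpha-\sin\beta)^2/y\le[\min(w,p)]^{-1/2},
\label{Bb}
\end{equation}
and $B\le0$ where $y=0$. The last claim follows from Eq.~(\ref{curv}), because $(1-x)\sqrt x\le2/(3\sqrt3)$.

Now let $n\le n_*$ and $T>0$, so that $w\le n_*<p$. We use $x^2/Y\ge2x/\sqrt p-Y/p$ and $y/\sqrt p\le\sin\alpha+\beta$ to obtain
\[
\frac{(\pi/2-\langle\theta\rangle)^2}{\langle y\rangle}
\ge\frac{\langle\pi-2\alpha-\sin\alpha\rangle}{\sqrt p}.
\]
Let $J$ be the set of energies at which $\sin\beta>2\sin\alpha$. By (\ref{Bb}), $B\le\sin\alpha/\sqrt p$ outside $J$, and $B\le\sin^2\beta/y$ on $J$. Therefore
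\begin{equation}
\frac\pi2F''\ge\frac{\pi T}{2wp}
+\frac{\pi-2\langle\alpha+\sin\alpha\rangle}{\sqrt p}
-\Big\langle1_J\frac{\sin^2\beta}y\Big\rangle .
\label{low}
\end{equation}

The quantity $\alpha+\sin\alpha$ is an increasing concave function of $\phi(\alpha)$, since its slope is $\pi/[2(1-\cos\alpha)]$. By Eq.~(\ref{C}),
\[
\langle\phi(\alpha)\rangle\le\frac{n-w}{2p}\le\frac n2\le\phi(\pi/2-\gamma).
\]
Jensen's inequality gives $\langle\alpha+\sin\alpha\rangle\le\pi/2-\gamma+\cos\gamma=\pi/2$. The second term of (\ref{low}) is thus nonnegative.

On $J$ we have $\alpha>5\pi/6$, so $C\ge p\,\phi(5\pi/6)>3/4$. The density of $d$ particles of spin $\sigma$ is less than $1/4$ and at least $C(\mu+\sigma b_d)/2$, so $C(\mu+\sigma b_d)<1/2$. Because $A\le1/\pi$, the set $J$ lies at least $\pi/4$ above both levels $\mu\pm b_d$. For $x\ge\pi/4$,
\[
-f'(x)\le e^{-x/T}/T\le4e^{-2}T/x^2<T .
\]
Finally, $\sin^2\beta/y=-\im(\omega-U)^{-1}$ is $\pi$ times a normalized spectral density. The last average in (\ref{low}) is therefore at most $\pi T$, while the first term is at least $2\pi T$. Hence $F''>0$. Convexity passes to the limit $T\to0$, which completes the proof of (ii).

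At strong coupling the phase-shift criterion does not depend on the band. For $U=\infty$ and $n<2$, the $d$ particles are confined to the empty sites and $w\le2-n$. The measure $\nu_w$ is now the spectrum of $\hat t$ restricted to those sites, and has weight $p$. Equation (\ref{cpa}) becomes \cite{compress}
\begin{equation}
G=G_0(\zeta),\qquad z=\zeta-w/G,
\label{inf}
\end{equation}
with $\theta=\pi+\arg G$.

(iii) \emph{For any band at $U=\infty$ and $T=h=0$, wherever $\im\zeta>0$ at the Fermi level,}
\begin{equation}
e''=\frac2{\pi^2A}\Big[\Big(\theta-\frac\pi2\Big)^2-\sin^2\theta\Big],
\label{univ}
\end{equation}
\emph{which is negative exactly when $|\theta-\pi/2|<\gamma$. For the Gaussian band this transition is first order if and only if $n_G<n<2-n_G$, where}
\[
n_G={\rm erfc}\,x_G\simeq0.33,\qquad {\rm erfi}\,x_G=\tan\gamma .
\]
\emph{For each $n$ with $n_G<n<3-n_G$, the Gaussian band has a first-order transition at all sufficiently large finite $U$.} The last interval contains all five fillings studied in Ref.~\cite{fz}.

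Equation (\ref{inf}) implies $\partial_wG=\partial_zG/G$, the Burgers-type equation known for free convolution powers \cite{compress}. Integrating from $i\infty$ as before gives $\partial_wL=\ln(G/p)$ and $\partial_w^2M=z/p-1/G$. Hence $\partial_wC=-\theta/\pi$ and $B=\im(1/G)=\sin^2\theta/\pi A$, which yields Eq.~(\ref{univ}).

To justify the boundary values, write $\zeta-1/G_0(\zeta)=\int d\tau(x)/(\zeta-x)$, where $\tau$ is a positive measure of weight $t^2$. Then $z=p\zeta+w\int d\tau/(\zeta-x)$ has the form of Eq.~(\ref{cubic}), with (\ref{dom}) replaced by $w\int d\tau/|\zeta-x|^2\le p$. The same Cauchy-Schwarz argument gives uniqueness. It also gives $dz/d\zeta\ne0$ when $\im\zeta>0$, so $G$ is analytic there. For the Gaussian, $\tau$ has a positive continuous density, and the constraint keeps $\im\zeta>0$ at every real energy.

For the Gaussian, as $w\to0$, $\zeta$ tends to the bare Fermi level $\mu_0$, and $\tan(\theta-\pi/2)\to{\rm erfi}(\mu_0/t^*)$. Thus $e''<0$ at small $w$ when $n_G<n<2-n_G$.

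For the converse, reflection of $\nu_w$ sends $n$ to $2-n$, so we may take $n\le n_G$. Then $\mu<0$. Also $\re\zeta<0$, because $\re\zeta(\epsilon)$ is continuous, vanishes only at $\epsilon=0$, and behaves as $\epsilon/p$ at infinity. Up to a real constant $L=L_0(\zeta)+w\ln G$, so that
\begin{equation}
n=2C_0(\zeta)+w(1-2\theta/\pi),\quad C_0=1-\im L_0/\pi .
\label{nG}
\end{equation}
Both $C_0$ and $\theta$ are bounded harmonic functions of $\zeta$. On the real axis, with $t=1$, the relation $G_0'=1-\epsilon G_0$ gives $dC_0/d\theta=|G_0|^2/\pi$, and
\begin{align*}
|G_0|^2&=e^{-\epsilon^2}\Big[\frac\pi2+\Big(\int_0^\epsilon e^{x^2/2}dx\Big)^2\Big]\\
&=2\int_0^1\frac{e^{-\epsilon^2(1-r^2)/2}}{1+r^2}\,dr .
\end{align*}
The second form follows by writing the square as a double integral in polar coordinates. It increases for $\epsilon<0$, so $C_0$ is a convex function of $\theta$ on the negative axis. With $c>0$ its slope at $\theta=\pi/2-\gamma$, we have there
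\[
C_0\ge n_G/2+c\,(\theta-\pi/2+\gamma),\qquad\theta\le\pi/2 .
\]
On the imaginary axis $C_0$ and $\theta$ keep their values at $\zeta=0$. By the maximum principle both inequalities hold in the whole quadrant. Equation (\ref{nG}) then shows that $\theta>\pi/2-\gamma$ would imply $n>n_G$. Hence $e''\ge0$.

To pass to finite $U$, take $w\le2-n$. Let $Q$ be the Fermi projector of $\hat t+UP$ for one spin, and put $R=1-P$ and $q=\tr QP$, with the trace normalized per site. By the Cauchy-Schwarz inequality, replacing $Q$ by $RQR$ changes the kinetic energy by at most $2t\sqrt q$. Restoring the missing weight $q$ on the empty sites costs at most $t\sqrt q$, and gives a trial state for $U=\infty$. Thus
\[
0\le e_\infty(w)-e_U(w)\le2\max_q\,(3t\sqrt q-Uq)=\frac{9t^2}{2U}.
\]
Nonconvexity therefore persists at large $U$. The map $n\to3-n$ covers the remaining fillings and completes (iii).

The filling $n=2$, used for the magnetization curves of Ref.~\cite{fz}, does not require strong coupling.

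(iv) \emph{At $n=2$ and $T=h=0$ the transition is first order (a) for the Gaussian band whenever $U\ge2t^*$, and (b) for any band of finite width whenever a single $f$ particle binds a state, that is, whenever $UG_0(\lambda)=1$ for some $\lambda$ above the band.} In (b) the condition is $U>t$ for the semicircle. If $\rho$ ends in a step, as it does in two dimensions, it holds for every $U>0$.

For (a), let $m=\int|\epsilon|\rho\,d\epsilon=t^*/\sqrt\pi$. Then $e(0)=0$ and $e(1)=E+U-m$. Freezing $\mu=U$ gives a lower bound $\psi(w)=U(2-w)+2\Omega(w,U)+Ew$ on $e$, with equality at $w=1$. If $\psi'(1)<e(1)-e(0)$, then $e$ lies above its chord near $w=1$ and is not convex.

By Eq.~(\ref{Lw}), $-\partial_wL$ is the Stieltjes transform of the density $\theta/\pi\le1$, which has total weight $U$. Its integral up to $\epsilon$ is therefore continuous in $w$, and equals
\[
\partial_w\Omega=\frac U2-\frac1\pi\int_0^\infty
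\ln\Big|1-\frac U{\omega(\epsilon+iv)}\Big|\,dv .
\]
At $w=1$ we have $1-U/\omega=[1+UG_0(z-U)]^{-1}$. Since $\int_0^\infty\ln(1+U^2/v^2)dv=\pi U$, this gives $\psi'(1)=E+U-I$, where
\[
\pi I=\int_0^\infty\ln\frac{1+U^2/v^2}{1+U^2|G_0(iv)|^2}\,dv .
\]
A standard bound on the error function \cite{as} reads $1/|G_0(iv)|\ge x(v)=(v+\sqrt{v^2+4m^2})/2$. The integrand is then at least $\int_v^{x(v)}2U^2dx/[x(x^2+U^2)]$. We exchange the integrals, using $x(v)-v=m^2/x(v)$, and find
\begin{align*}
\pi I&\ge\int_0^\infty\min\Big(x,\frac{m^2}x\Big)\frac{2U^2\,dx}{x(x^2+U^2)}\\
&=2m\Big[1+u\arctan\frac1u-\frac{\arctan u}u\Big],
\end{align*}
with $u=U/m$. The first line increases with $U$. At $U=2t^*$ we have $u=2\sqrt\pi$, and the bracket exceeds $1.60>\pi/2$. Hence $I>m$, which proves (a).

For (b), $e(w)=(E+2U)w-2K(w)$, where $K$ is the first moment of the uppermost weight $w/2$ of $\nu_w$. Equation (\ref{cpa}) gives
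\begin{equation}
(\Sigma-wU)(\omega-pU)=wpU^2 .
\label{sig}
\end{equation}
Put $z=\lambda+\sqrt w\,\xi$ and $\Sigma=\sqrt w\,\eta$, and let $w\to0$ at fixed $\im\xi>0$. Since $\im\omega\ge\im z$, Eq.~(\ref{sig}) shows that $\eta$ stays bounded. Define $1/Z=(1/G_0)'(\lambda)$, which exceeds one by the Cauchy-Schwarz inequality. Then
\[
\omega=\Sigma+\frac1{G_0(z-\Sigma)}
=U+\sqrt w\Big(\eta+\frac{\xi-\eta}Z\Big)+O(w).
\]
Every limit of $\eta$ thus obeys $\eta[\xi-(1-Z)\eta]=ZU^2$. The root with $\im\eta\le0$ is $ZU^2g(\xi)$, where $g$ is the Green's function of a semicircle of variance $Z(1-Z)U^2$. It follows that
\[
(G-1/U)/\sqrt w\to g(\xi)-\xi/ZU^2 .
\]
By Stieltjes inversion, $\nu_w/w$ converges to this semicircle on bounded intervals of $\xi$.

This impurity band has weight $w-o(w)$. A perturbation of rank $wN$ moves at most weight $w$ above the band edge, and the spectrum is bounded. Therefore $K=\lambda w/2+o(w)$. Filling the upper half of the impurity band also shows that $K\ge\lambda w/2+c\,w^{3/2}$ at small $w$, for some $c>0$. So $e$ falls strictly below its tangent at $w=0$, which proves (b).

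Each of these ground-state jumps produces a metamagnetic transition. Let $E_c$ be a level at which the minima of $e$ form a disconnected set. Split that set, at a point $w_*$ of a barrier, into a lower part $S_-$ and an upper part $S_+$.

(v) \emph{For small $E-E_c$, $T$ and $h$, the valence jumps from a neighborhood of $S_-$ to a neighborhood of $S_+$ at}
\begin{equation}
E-E_c=T\big[\kappa+\ln(2\cosh(b/T))\big]+o(T+b).
\label{line}
\end{equation}
\emph{Here $\kappa$ is the unique number for which $s(w)-\kappa w$ has the same maximum on $S_-$ and on $S_+$. For two minima $w_\pm$ it is $\kappa=[s(w_+)-s(w_-)]/(w_+-w_-)$.}

The thermal average is symmetric about $\mu$, and $A\le\sup\rho$. Hence $\langle\Omega\rangle=\Omega(w,\mu)+O(T^2+b_d^2)$ uniformly, and
\[
F=e|_{E=E_c}-wx-Ts(w)+O(T^2+b_d^2),
\]
with $x=T\ln(2\cosh(b/T))-(E-E_c)$. By compactness, the minima of $F$ on the two sides of $w_*$ approach $S_\mp$. The minimum on the left exceeds the one on the right by
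\[
\max_{S_+}(wx+Ts)-\max_{S_-}(wx+Ts)+o(T+b+|E-E_c|).
\]
The leading term vanishes at $x=-\kappa T$. It increases with $x$ at a rate no smaller than the distance between $S_-$ and $S_+$. This proves (v).

The $f$ magnetization is proportional to $w\tanh(b/T)$ and the zero-field $f$ susceptibility to $w/T$, so both are discontinuous. If $\kappa+\ln2>0$ and $E$ is just above $E_c$, heating and an applied field drive the same transition. The susceptibility step grows as $1/T_V$ when $E\to E_c$, and the critical Zeeman energy at $T=0$ obeys
\[
b_V/T_V\to\kappa+\ln2 .
\]
This makes precise, in the first-order regime, the observation of Ref.~\cite{fz} that the two energies are comparable. For $\kappa=0$, Eq.~(\ref{line}) is the free-ion law of Ref.~\cite{dgz}. That case occurs for every symmetric band at $U=\infty$ and $n=1$: there $\zeta$ is imaginary and $\theta=\pi/2$, so Eq.~(\ref{univ}) makes $e$ strictly concave and $w$ jumps from $0$ to $1$. A jump from $0$ to a fractional valence has $\kappa>0$. For a $J=7/2$ ion in a crystal field, $2\cosh(b/T)$ is replaced by the ionic partition function. This does not enter $F''$, so (i)--(iv) are unchanged.

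Equation (\ref{curv}) has a simple interpretation. An added $f$ particle pushes $2\theta/\pi$ conduction states above the Fermi level, whereas particle conservation removes exactly one $d$ particle. The mismatch has to be absorbed by a shift of $\mu$, and its cost is the positive term $(\theta-\pi/2)^2$. The narrowing of the band by the $f$ particles supplies the negative term $-\sin^2\theta$. A jump is thus favored when each $f$ particle displaces nearly one conduction particle. To first order in $U$ we have $\theta=\pi U\rho$ and recover the Hartree curvature $1/2\rho-2U$.

Three limitations should be noted. For the Gaussian band at finite $U$ our conditions are sufficient, and we have not located the exact threshold. Equation (\ref{F}) is exact for random hopping, but on a regular lattice charge order or phase separation can preempt the homogeneous state \cite{cf,seg}. Finally, the model omits hybridization, which is needed to describe the mixed-valent ground state of the real compound \cite{zf}.

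In summary, the valence stiffness of the random-hopping FK model is fixed by the phase shift and the density of states, for the semicircular band at any $U$ and for a general band at $U=\infty$. For the semicircle this gives the full first-order region in the ground state, and the exact range of fillings at all temperatures and fields. The Gaussian model proposed for YbInCu$_4$, with $n=2$ and $U=2t^*$, has a discontinuous magnetization at low temperature when the $f$ level lies just above its critical value. The phase boundary is the free-ion curve corrected by the entropy of mixing.

\end{document}
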